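# Exact stability domain of the synchronization manifold in networks of van der Pol and van der Pol-like oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sign of the Master Stability Function of position-coupled van der Pol oscillators for every coupling strength and every value of the nonlinearity parameter $\mu>0$. On a connected network whose nonzero Laplacian eigenvalues are $\ell_2\le\dots\le\ell_N$, the synchronous state is exponentially stable if and only if $-1/\ell_N<K<0$ or $K>\sigma_*(\mu)/\ell_2$. Thus none of the higher parametric resonances destroys synchronization. We prove that $0<\sigma_*(\mu)<2$ and that the constant $2$ is optimal. The same stability criterion is proved for the modified van der Pol oscillator at the main parameter values of Yamapi, Enjieu Kadji and Filatrella, where it corrects the boundaries found numerically.

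## I. Introduction

Self-sustained oscillators that interact through their positions are a basic model for synchronization in mechanical, electrical and biochemical systems. When the units are identical, the Master Stability Function (MSF) of Pecora and Carroll [1] separates the dynamics of one unit from the topology of the network. The stability problem then becomes that of finding the sign of one Floquet exponent as a function of one parameter.

Yamapi, Enjieu Kadji and Filatrella [2] computed this exponent numerically for rings and open-ended chains of modified van der Pol oscillators. They tabulated stability boundaries at $\mu=0.1$ for up to 100 units. For two classical van der Pol oscillators, Storti and Rand studied the weakly nonlinear regime [3] and the relaxation regime [4] by asymptotic expansions. Storti and Reinhall [5] reduced the variational equation to a Hill equation and identified a countable set of resonances. They compared series for the first three resonances with numerical results for $0.4<\mu<5$. Rings were also treated by Yamapi and MacKay [6], and a numerical survey of the MSF of periodic systems is given in [7].

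To our knowledge, no earlier work decides which resonances cause instability at arbitrary $\mu$. The difficulty is that the limit cycle has no explicit expression and there is no small parameter. We show that only the first resonance is unstable, and we bound its width sharply. The reduction to Hill's equation is that of [5], and formal asymptotics in the two limiting regimes go back to [3,4]. What is new is the complete classification, with proofs that use no simulation.

Section II describes the oscillator. Section III states and proves the results for networks of identical units. Section IV applies them to the ring and the open-ended chain, with identical or slightly non-identical units. Section V concludes.

## II. The modified van der Pol oscillator

Each unit obeys
$$
\ddot x+g(x)\dot x+x=0,\qquad g(x)=-\mu(1-x^2+\alpha x^4-\beta x^6),\qquad \mu>0. \tag{1}
$$
We assume throughout that
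$$
\alpha,\beta\ge0,\qquad 4\alpha^2\le9\beta. \tag{2}
$$
This includes the classical oscillator, $\alpha=\beta=0$, and the main case of [2], $\alpha=\beta=0.1$. Under (2), $xg'(x)$ is positive and strictly increasing for $x>0$, so $g$ has one positive zero.

By Liénard's theorem, (1) has a unique limit cycle. It satisfies $x(t+\tau)=-x(t)$, where $\tau$ is the half period. We write $y=\dot x$ and denote the amplitude by $A$. On the *upper branch* $y>0$ and $x$ increases from $-A$ to $A$. The words periodic, antiperiodic and multiplier always refer to the time $\tau$.

Put $G(x)=\int_0^xg$ and $Y=y+G(x)$. Then
$$
\dot Y=-x,\qquad \frac{d}{dt}(x^2+Y^2)=-2xG(x). \tag{3}
$$
The function $G$ has one positive zero $x_G$. Since $xG$ has zero mean on the cycle, $A>x_G$ and $G(A)>0$.

We also use the angular momentum $J=y^2-x\dot y=x^2+gxy+y^2$, in the spirit of Massera [8]. It satisfies $\dot J+gJ=xg'(x)y^2\ge0$, and $J=A^2$ at the turning points. With $p(t)=\exp\int_0^tg\,dt$, the product $pJ$ is therefore nondecreasing and nonconstant. Hence
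$$
J>0,\qquad \delta:=1/p(\tau)\in(0,1). \tag{4}
$$

## III. Networks of identical oscillators

### A. The model and the results

Let $\mathcal L$ be the Laplacian of a connected undirected graph, with eigenvalues $0=\ell_1<\ell_2\le\dots\le\ell_N$. The network is
$$
\ddot x_i+g(x_i)\dot x_i+x_i=-K\sum_j\mathcal L_{ij}x_j,\qquad i=1,\dots,N. \tag{5}
$$
Linearizing about the synchronous cycle and diagonalizing $\mathcal L$ gives
$$
\ddot\xi+\frac{d}{dt}(g\xi)+\lambda\xi=0,\qquad \lambda=1+\sigma,\quad \sigma=K\ell_k. \tag{6}
$$
The MSF $\Lambda(\sigma)$ is the largest real part of the Floquet exponents of (6). By (4), the cycle of one unit is hyperbolic and attracting. The synchronous orbit is therefore exponentially orbitally stable if and only if $\Lambda(K\ell_k)<0$ for all $k\ge2$.

**Theorem 1.** *Let $\alpha=\beta=0$. For every $\mu>0$ there is $\sigma_*=\sigma_*(\mu)\in(0,2)$ such that*
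$$
\Lambda<0\ \text{ on }(-1,0)\cup(\sigma_*,\infty),\qquad
\Lambda>0\ \text{ on }(-\infty,-1)\cup(0,\sigma_*). \tag{7}
$$
*Moreover, $\sigma_*(\mu)\to2$ as $\mu\to\infty$.*

**Theorem 2.** *Assume (2) and let $\mu>0$.*

*(a) There is $\sigma_*>0$ such that the signs in (7) hold for all $\sigma$ below some number larger than $\sigma_*$.*

*(b) If $\Lambda(\sigma)<0$ for all $\sigma\ge3$, then (7) holds on the whole line.*

*(c) The hypothesis of (b) holds when $\alpha=\beta=0.1$ and $0<\mu\le0.1$.*

### B. Reduction to a discriminant

Define
$$
Lu=\ddot u+g\dot u+\lambda u.
$$
If $Lu=0$, then $\xi=\dot u$ solves (6). The two equations have the same multipliers for $\lambda\neq0$, and by continuity also for $\lambda=0$.

The product of the multipliers is $\delta$. Write their sum as $(1+\delta)D(\lambda)$. Then $\Lambda$ has the sign of $|D|-1$, and $D=\pm1$ exactly when $\pm1$ is a multiplier. In that case the adjoint equation
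$$
\ddot z-\frac{d}{dt}(gz)+\lambda z=0, \tag{8}
$$
whose solutions are $z=pu$, has a nonzero periodic or antiperiodic solution, respectively.

The substitution $\psi=p^{1/2}u$ gives a Hill equation with discriminant $(1+\delta)D/\sqrt\delta$. We use the following standard facts [9].

- The function $D$ is entire of order $1/2$, with real simple zeros $\lambda_1<\lambda_2<\cdots$.
- Its only real critical points are one point $c_n$ in each interval $I_n=(\lambda_n,\lambda_{n+1})$.
- The discriminant equals $\pm2$ only at real $\lambda$.
- If $\lambda\in I_n$ and the multipliers are real, every real Floquet solution has exactly $n$ zeros in a time $\tau$. Here $I_0=(-\infty,\lambda_1)$.

The solution $u=1$ at $\lambda=0$ has no zero. The solution $u=x$ at $\lambda=1$ has one zero per half period. Consequently
$$
D(\lambda)=\prod_{j\ge1}\Big(1-\frac{\lambda}{\lambda_j}\Big),\qquad
0<\lambda_1<1<\lambda_2,\qquad D(1)=-1. \tag{9}
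$$

### C. The first instability window

**Lemma 1.** *Under (2), $D'(1)<0$.*

*Proof.* Set $\lambda=1$. Let $Z\ne0$ be an antiperiodic solution of $\ddot Z-g\dot Z+Z=0$, which is the adjoint of (6). The quantity $xZ+y\dot Z$ is constant. It is nonzero because the multiplier $-1$ is simple, and we normalize it to $-1$.

Differentiate the Floquet solution issuing from $\xi=y$ with respect to $\sigma$, and pair the resulting equation with $Z$. Since $\int_0^\tau Z(2\dot y+gy)\,dt=\tau$, this gives
$$
\tau\Lambda'(0)=-\int_0^\tau Zy\,dt.
$$
Substituting $\xi=x$ in the left side of (6) produces $xg'(x)y$. Hence $\int_0^\tau Zxg'(x)y\,dt=0$.

Regard $y$ and $Z$ as functions of $x$ on the upper branch. For $0\le x\le A$ put
$$
y_\pm(x)=y(\pm x),\qquad Z_+(x)=-Z(x),\qquad Z_-(x)=Z(-x),\qquad d=Z_+-Z_-.
$$
The preceding identities become
$$
\tau\Lambda'(0)=\int_0^Ad\,dx,\qquad
\int_0^Axg'(x)\,d\,dx=0,\qquad
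y_\pm^2Z_\pm'=1-xZ_\pm. \tag{10}
$$

The function $y_+^2-y_-^2$ vanishes at $0$ and at $A$, and its derivative is $-2g(y_++y_-)$. Since $g$ changes sign once, from negative to positive, $y_+>y_-$ on $(0,A)$.

Next, $\dot Z$ is an antiperiodic solution of (8), so it has one zero per half period. Thus $W=1+xZ=-y\dot Z$ has at most one zero in $(-A,A)$, and $W(0)=1$. It follows that at least one of the two functions $1-xZ_\pm(x)=W(\pm x)$ is positive throughout $(0,A)$. At a zero of $d$ these two functions agree, and so
$$
d'=W\,(y_+^{-2}-y_-^{-2})<0.
$$

By the second identity in (10), $d$ must change sign. It therefore does so exactly once, from positive to negative, at some point $x_0$. As $xg'(x)$ is increasing,
$$
x_0g'(x_0)\int_0^Ad\,dx=\int_0^A\big(x_0g'(x_0)-xg'(x)\big)\,d\,dx>0.
$$
Hence $\Lambda'(0)>0$. Since $D(1)=-1$, this is equivalent to $D'(1)<0$. ∎

By (9) and Lemma 1, $D$ decreases on $(-\infty,c_1)$, takes the values $1$ and $-1$ at $0$ and $1$, and increases on $(c_1,\lambda_2)$. There is thus a unique $\lambda_*\in(c_1,\lambda_2)$ with $D(\lambda_*)=-1$. Putting $\sigma_*=\lambda_*-1$ proves Theorem 2(a).

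For the classical oscillator, the function $X=y+\mu x^3/3$ satisfies
$$
\dot X=\mu y-x,\qquad LX=2y+(\lambda-3)X,\qquad Lx=(\lambda-1)x. \tag{11}
$$

**Lemma 2.** *If $\alpha=\beta=0$, then $\lambda_*<3$.*

*Proof.* Suppose that $\lambda=\lambda_*\ge3$. Equation (8) has an antiperiodic solution $z$ with exactly one zero $t_0$ per half period. By (11), $z$ is orthogonal on $[0,\tau]$ to both $x$ and
$$
\Xi=LX=(\lambda-1)y+\tfrac13(\lambda-3)\mu x^3.
$$
Direct calculation gives
$$
y\Xi-x\dot\Xi=(\lambda-1)J-\tfrac23(\lambda-3)\mu x^3y
=(\lambda-1)(x^2+yY)+\tfrac43\mu x^3y.
$$
The middle expression is positive when $xy\le0$, by (4). When $x,y>0$, the function $Y$ decreases to $G(A)>0$, so the last expression is positive. The case $x,y<0$ follows by symmetry.

The vector $(x,\Xi)$ therefore rotates strictly monotonically. Since $x$ has one zero per half period, it turns through exactly $\pi$ in time $\tau$. Hence $\Xi(t_0)x-x(t_0)\Xi$ has the same zeros and sign changes as $z$. It cannot then be orthogonal to $z$, a contradiction. ∎

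### D. Strong coupling

We use a quadratic identity of Sonin–Pólya type. The choice of a polynomial multiplier is analogous to Cherkas's construction of Dulac functions [10]. For a smooth periodic function $a(t)$, define
$$
b=\tfrac12(\ddot a+g\dot a)+\lambda a,\qquad Ta=\dot b+2gb+\lambda\dot a.
$$
If $z$ solves (8) and $\zeta=gz-\dot z$, then $\dot\zeta=\lambda z$, and
$$
\frac{d}{dt}\big(a\zeta^2+\dot a\,z\zeta+bz^2\big)=z^2\,Ta. \tag{12}
$$
Integrating over $[0,\tau]$ shows that $Ta>0$ excludes both multipliers $\pm1$.

Suppose such a function $a$ exists for every $\lambda\ge4$. Since $D$ is continuous and has zeros in $[4,\infty)$, we then have
$$
|D(\lambda)|<1\qquad\text{for all }\lambda\ge4. \tag{13}
$$

**Lemma 3.** *If $\alpha=\beta=0$, then (13) holds for every $\mu>0$.*

*Proof.* Put $s=x^2$, $w=s-1$ and $m=\lambda-2\ge2$. For any function $\varphi$,
$$
T(\varphi^2)=3\dot\varphi\,L\varphi+\varphi\,\frac{d}{dt}L\varphi+2g\varphi\,L\varphi.
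$$
This formula, its polarization and (11) give
$$
\begin{aligned}
T1&=2(m+2)\mu w,\\
T(x^2)&=(m+1)(4xy+2\mu ws),\\
T(xX)&=2(m+1)(y^2-s)+\tfrac23(4m+1)\mu s\,xy+\tfrac23m\mu^2ws^2,\\
T(X^2)&=2\mu(ms+m+1)y^2-4(m+1)xy+\tfrac23\mu^2s\big((2m-1)s-1\big)xy\\
&\qquad-\tfrac23(2m-1)\mu s^2+\tfrac29(m-1)\mu^3ws^3.
\end{aligned}
$$
Take
$$
a=X^2-\frac{m-1}{m}\,\mu xX+\Big(1+\frac{(m-1)(2m+1)}{6m(m+1)}\,\mu^2\Big)x^2+a_0.
$$
Choose the constant $a_0$ to cancel the term of $Ta$ that is linear in $w$ and does not contain $y$. Collecting the remaining terms, we find
$$
\frac{Ta}{\mu}=P_1+P_2+P_3+\frac23\,\mu w\Big((2m-1)w+\frac1m\Big)xy, \tag{14}
$$
where
$$
\begin{aligned}
P_1&=2msy^2+\tfrac29(m-1)\mu^2w^4,\\
P_2&=\frac{2(m+1)}{m}\,y^2+\frac{m-1}{3m}\,\mu^2w^2\ \ge\ 2y^2+\tfrac16\mu^2w^2\ \ge\ \mu|wy|,\\
P_3&=\tfrac23(m+4)w^2+\tfrac23(m+1)-\frac2m\ \ge\ 4w^2+1.
\end{aligned}
$$
The arithmetic–geometric mean inequality gives
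$$
P_1\ge\tfrac43\sqrt{m(m-1)}\,\mu w^2|xy|\ge\tfrac43\Big(m-\frac12-\frac1{4m}\Big)\mu w^2|xy|.
$$
Therefore
$$
\frac{Ta}{\mu}\ge P_2+P_3-\tfrac16\,\mu|xy|\,(w^2+2|w|). \tag{15}
$$

There are three cases.

1. If $|x|\le1$, the subtracted term in (15) is at most $\mu|wy|/2\le P_2$. Hence $Ta>0$.

2. If $|x|>1$ and $xy\ge0$, every term in (14) is nonnegative and $P_3>0$.

3. If $|x|>1$ and $xy<0$, we may assume $x>1$ and $y<0$. On this arc $\Phi=x+gy$ starts at $A>0$. At a zero of $\Phi$ we would have
$$
\dot\Phi=y(1+2\mu xy)=y\Big(1-\frac{2x^2}{x^2-1}\Big)>0.
$$
So $\Phi$ stays positive, which means that $\mu w|y|<|x|$. The subtracted term in (15) is then at most $(w+1)(w+2)/6<4w^2+1\le P_3$.

Thus $Ta>0$ on the whole cycle. ∎

**Lemma 4.** *If $\alpha=\beta=0.1$ and $0<\mu\le0.1$, then (13) holds.*

*Proof.* Here $g=\mu(s-1)(1+s^2/10)$, with $s=x^2$. We first show that $S=x^2+y^2$ satisfies
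$$
2.38<S<7 \tag{16}
$$
on the cycle. Elementary integration gives
$$
\int_0^1|g|\,dx<0.675\,\mu,\qquad \int_1^2g\,dx>2.5\,\mu,\qquad x_G^2>2.6.
$$

By (3), the minimum of $x^2+Y^2$ is attained at $|x|=x_G$. So $x^2+Y^2>2.6$ on the cycle. For $|x|\le x_G$ we have $|G|<0.0675$, and hence $\sqrt S>\sqrt{2.6}-0.0675$. For $|x|>x_G$ we have $S>2.6$. This proves the lower bound.

On the upper branch $dS/dx=-2gy$. It follows that $\int_{-A}^Agy\,dx=0$, that $S\ge A^2$ for $1\le x\le A$, and that $\sqrt S\le A+0.135$ everywhere. If $A\ge2.5$, then $y\ge0.6A$ on $[1,2]$, and
$$
1.5\,\mu A<\int_1^2gy\,dx\le\int_{-1}^1|g|y\,dx\le1.35\,\mu(A+0.135).
$$
This is false for $A\ge2.5$. Hence $A<2.5$, and (16) follows.

For any $g$, the definition of $T$ gives $T1=2\lambda g$ and
$$
T(xy)=2(\lambda-1)(y^2-x^2)+x^2g'y-\tfrac12(3g'+xg'')y^3.
$$
With $a=\dfrac1{2\lambda}+\dfrac{\mu xy}{4(\lambda-1)}$ we obtain
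$$
\frac{Ta}{\mu}=\frac S2-1+\frac{s^2(s-1)}{10}+\frac{\mu\,xy\,(C_1-C_2y^2)}{4(\lambda-1)},
$$
where $C_1=2s-0.4s^2+0.6s^3\ge0$ and $C_2=4-1.2s+2.4s^2>0$.

Since $|xy|\le S/2$ and $|xy^3|\le0.325S^2$, the bounds (16) give
$$
|xy|\,|C_1-C_2y^2|\le\max\{S^2+2.1s^3,\ 1.3S^2+0.78S^2s^2\}.
$$
Also $\mu/(4(\lambda-1))\le1/120$. Therefore
$$
\begin{aligned}
\frac{Ta}{\mu}&\ge\frac S2-1-0.011S^2+0.0825s^3-(0.1+0.0065S^2)s^2\\
&\ge\frac S2-1-0.011S^2-22\,(0.1+0.0065S^2)^3,
\end{aligned}
$$
where the second line follows by minimizing over $s\ge0$. The last function is concave in $S$. It exceeds $0.07$ at $S=2.38$ and $0.3$ at $S=7$, so $Ta>0$. ∎

### E. Intermediate coupling

It remains to exclude further instability windows below $\lambda=4$. This step needs no additional information about the cycle.

**Lemma 5.** *If $D'(1)<0$ and (13) holds, then $|D(c_n)|<1$ for every $n\ge2$.*

*Proof for $n\ge3$.* Suppose that $|D(c)|\ge1$ at $c=c_n$. Then $c<4$. Put
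$$
\kappa_j=\frac1{|\lambda_j-1|},\qquad r_j=(c-1)\kappa_j<3\kappa_j.
$$
We have $r_j>1$ for $2\le j\le n$ and $r_j<1$ for $j>n$. By (9), the relations $|D(0)|=|D(1)|$ and $D'(1)<0$ read
$$
(\kappa_1-1)\prod_{j\ge2}(1+\kappa_j)=1,\qquad \sum_{j\ge2}r_j<r_1. \tag{17}
$$
The relation $D'(c)=0$ reads
$$
B:=\sum_{j>n}\frac{r_j}{1-r_j}=\frac{r_1}{1+r_1}+\sum_{j=2}^n\frac{r_j}{r_j-1}>2+\sum_{j=2}^n\frac1{r_j-1}. \tag{18}
$$
It follows that
$$
\prod_{j>n}(1-r_j)\le\frac1{1+B},\qquad \sum_{j>n}r_j\ge\frac B{1+B}>\frac23.
$$

The product in (17) thus exceeds $(4/3)^2(1+2/9)=176/81$. Hence $\kappa_1<257/176$ and $r_1<4.4$. The inequality in (17) now gives
$$
\sum_{j=2}^n(r_j-1)<4.4-\tfrac23-2<\tfrac74.
$$
This sum has at least two terms. Their product is therefore less than $49/64$, and the sum of their reciprocals exceeds $16/7$. By (18), $1+B>5$. Finally,
$$
|D(c)|=(1+r_1)\prod_{j=2}^n(r_j-1)\prod_{j>n}(1-r_j)<5.4\cdot\frac{49}{64}\cdot\frac15<1,
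$$
a contradiction.

*Proof for $n=2$.* Put $h=-\frac12\ln\delta>0$ and $F(\omega)=\cosh h\;D(\omega^2)$. This is half the Hill discriminant at $\lambda=\omega^2$. Since $F>1$ when $\omega^2\le0$, all solutions of $F^2=1$ are real.

The Marchenko–Ostrovskii theorem [11; see also 12, Section 2] then gives $F=\cos\theta$. Here $\theta$ maps the upper half-plane $\mathbb H$ conformally onto the comb
$$
\Omega=\mathbb H\setminus\bigcup_{j\in\mathbb Z}[\,j\pi,\ j\pi+ih_j\,],
$$
with $\theta(\infty)=\infty$. The successive real critical points of $F$ go to the tips of the slits, and the critical values are $(-1)^j\cosh h_j$. We number the slits so that $\theta(0)=ih_0$.

Thus $h_{-j}=h_j$, $h_0=h$ and $h_1>h$. By the case already proved, $h_j<h$ for $j\ge3$.

Suppose that $D(c_2)\ge1$, that is, $h_2\ge h$. Let $\omega_2$ be the largest real solution of $D(\omega^2)=1$. By (13), $\omega_2<2$. The point $\theta(\omega_2)$ lies at height $h$ on the right side of slit $2$. Because $D'(1)<0$, the point $\theta(1)$ lies at height $h$ on the left side of slit $1$.

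Compare $F$ with $F_0(\omega)=\cosh h\,\cos\pi\omega$. All slits of its comb $\Omega_0$ have height $h$, and its map $\theta_0$ sends each integer $j$ to $j\pi+ih$. In particular, $\theta([-1,1])$ and $\theta_0([-1,1])$ are the same boundary arc.

Take any curve in $\Omega$ from this arc to $\theta(\mathbb R\setminus(-\omega_2,\omega_2))$. Stop it when it first meets a slit of $\Omega_0$ with $|j|\ge3$, if it ever does. Since $h_j\ge h$ for $|j|\le2$, the resulting curve lies in $\Omega_0$. It joins $\theta_0([-1,1])$ to $\theta_0(\mathbb R\setminus(-2,2))$.

For $R>1$, let $e(R)$ be the extremal distance in $\mathbb H$ between $[-1,1]$ and $\mathbb R\setminus(-R,R)$. Conformal invariance and the comparison principle for extremal length [13, Chapter 4] give $e(\omega_2)\ge e(2)$. The function $e$ is strictly increasing, so $\omega_2\ge2$. This is a contradiction. ∎

Lemma 5 gives $|D|<1$ on $[\lambda_2,\infty)$. Together with Lemma 1, this proves Theorem 2(b). Lemma 4 is Theorem 2(c). Lemmas 2 and 3 now give all of Theorem 1 except the limit.

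### F. The relaxation limit

Let $\alpha=\beta=0$. We use the classical description of the cycle as $\mu\to\infty$ [14]: $A\to2$, and on the upper branch $y/\mu\to(x+1)^2(2-x)/3$ uniformly on compact subsets of $(-1,2)$.

Fix $1<\lambda<3$ and a small $\eta>0$. Let $Lu=0$, with $u=1$ and $|\dot u|\le1$ at $x=-A$. In what follows, $o(1)$ refers to $\mu\to\infty$ at fixed $\eta$, and the constants in $O(\eta)$ do not depend on $\eta$. All estimates are uniform in these initial data.

Put $v=du/dx$ and $q=xv-\lambda u$. On the upper branch,
$$
\frac{dv}{dx}=\frac q{y^2},\qquad
\frac{dq}{dx}=\frac{xq}{y^2}-(\lambda-1)v,\qquad
\frac{d(yq)}{dt}=-g\,yq-(\lambda-1)y\dot u. \tag{19}
$$

*Slow part.* For $x\le-1-\eta$ we have $g\ge2\eta\mu$, and $\dot u^2+\lambda u^2$ is nonincreasing. Since $\int y\,dt\le A$, the last equation in (19) gives
$$
\int|q|\,dx=\int|yq|\,dt=o(1).
$$
The $x$-derivative of $u|x|^{-\lambda}$ is $|x|^{-\lambda}q/x$. Hence $u=(|x|/A)^\lambda+o(1)$ on this part. Also $q=o(1)$ at some point of $[-1-2\eta,-1-\eta]$.

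*Fold.* From that point to $x=-1+\eta$, the term $xq/y^2$ can only decrease $|q|$. Since $v=(q+\lambda u)/x$, Gronwall's inequality shows that at $x=-1+\eta$, for large $\mu$,
$$
u=2^{-\lambda}+O(\eta),\qquad v=-\lambda2^{-\lambda}+O(\eta).
$$

*Jump.* On $[-1+\eta,3/2]$ we have $y^{-2}\to0$ uniformly, so $v$ changes by $o(1)$. Let $v_0$ be its value at $x=3/2$. From there to $x=A$ we have $g\ge\mu$ and $\dot y\le-\mu y-1$. This last part therefore takes a time $O(\mu^{-1}\ln\mu)$.

The function $\varepsilon=\dot u-v_0y$ starts at zero and satisfies $\dot\varepsilon+g\varepsilon=v_0x-\lambda u$. Consequently $u$ stays bounded, $\varepsilon=O(1/\mu)$, and $u-v_0x$ changes by $o(1)$. At $x=A$ we obtain
$$
u=(1-3\lambda)2^{-\lambda}+O(\eta)+o(1),\qquad \dot u=o(1).
$$

The function $3\lambda-1-2^\lambda$ is strictly concave and vanishes at $1$ and $3$. So $(3\lambda-1)2^{-\lambda}>1$. For small $\eta$ and large $\mu$, the half-period map therefore preserves the cone $|\dot u|\le|u|$ and expands $|u|$ by a fixed factor larger than one. Thus $\Lambda(\lambda-1)>0$, and (7) gives $\sigma_*>\lambda-1$. As $\lambda\in(1,3)$ was arbitrary, $\sigma_*(\mu)\to2$. This completes the proof of Theorem 1. ∎

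## IV. The ring and the open-ended chain

### A. Identical oscillators

Applying (7) to each transverse mode gives the following result.

**Corollary.** *Let $\alpha=\beta=0$ with $\mu>0$, or let $\alpha=\beta=0.1$ with $0<\mu\le0.1$. The synchronous orbit of (5) is exponentially orbitally stable if and only if*
$$
-\frac1{\ell_N}<K<0\qquad\text{or}\qquad K>\frac{\sigma_*}{\ell_2}. \tag{20}
$$
*It is unstable outside the closure of this set. For the classical oscillator, a coupling $K>0$ gives exponential stability for every $\mu>0$ if and only if $K\ell_2\ge2$.*

Table 1 lists the resulting domains for nearest-neighbor coupling.

| Topology | Stable negative couplings | Stable positive couplings |
|---|---|---|
| Ring, $N$ even | $-\dfrac14<K<0$ | $K>\dfrac{\sigma_*}{4\sin^2(\pi/N)}$ |
| Ring, $N$ odd | $-\dfrac1{4\cos^2(\pi/2N)}<K<0$ | $K>\dfrac{\sigma_*}{4\sin^2(\pi/N)}$ |
| Open-ended chain | $-\dfrac1{4\cos^2(\pi/2N)}<K<0$ | $K>\dfrac{\sigma_*}{4\sin^2(\pi/2N)}$ |

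*Table 1: Exact domains of stable synchronization. The number $1+\sigma_*$ is the root of $D=-1$ that follows $\lambda=1$.*

The table confirms the lower boundary near $K=-1/4$ found in [2]. It also shows that the positive threshold grows like $N^2$ and is asymptotically four times larger for the chain than for the ring.

It corrects two other findings of [2] for $\mu=\alpha=\beta=0.1$. That paper reports an unstable interval immediately to the left of $K=0$, and the loss of all stable negative couplings in rings with $N>30$. Neither occurs: the whole interval $-1/4<K<0$ is stable for every $N$. By Theorem 2(a), this remains true for every $\mu>0$ under (2).

### B. Non-identical oscillators

When (20) holds, the synchronous orbit is a hyperbolic attracting periodic orbit of the full network. It therefore persists, as an attracting frequency-locked orbit, under any sufficiently small spread in the natural frequencies and in $\mu$, $\alpha$ and $\beta$. This includes negative coupling. The admissible spread depends on the network and on $K$, and we do not estimate it.

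## V. Conclusions

For the classical van der Pol oscillator with position coupling, we have found the sign of the MSF at every $\mu>0$. At positive coupling there is exactly one instability window. Its width is less than $2$ and tends to $2$ in the relaxation limit. The condition $K\ell_2\ge2$ is thus the sharp criterion for synchronization at positive coupling independently of the nonlinearity.

For the modified oscillator, the same classification holds at the main parameter values of [2]. The stability domain at negative coupling is determined throughout the region (2), for every $\mu$.

The results concern local stability and give no closed formula for $\sigma_*(\mu)$. They do not cover the second parameter set of [2], $(\alpha,\beta)=(0.114,0.005)$, which lies outside (2), or the birhythmic region. Within (2), Theorem 2(b) reduces the complete classification for other parameters to establishing stability for $\sigma\ge3$.
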